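\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\newcommand{\chap}[1]{\bigskip\begin{center}\large\bfseries #1\end{center}}

\title{Sharp bounds for automorphism groups of $n$-folds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex $n$-fold of general type. We bound the abelian subgroups $G\subset\Bir(X)$ by an explicit multiple of the volume, in every dimension, and we determine all cases of equality. If the canonical ring contains algebraically independent elements of degrees $m_0,\dots,m_n$, then
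$$\#G\le (2+2m_0+\dots+2m_n)^n\vol(X),$$
and equality occurs only for weighted Fermat hypersurfaces. In particular the best constant is $(2n+4)^n$ when the canonical map is generically finite. It is $(n+3)^n$ when the canonical map is birational. For large $n$ these constants, multiplied by $p_g(X)!$, bound the whole group $\Bir(X)$, each with a unique extremal variety. For Gorenstein minimal $n$-folds we also determine the largest possible order of magnitude of $\log\#\Bir(X)$ in the range $K_X^n\le n^{O(n)}$, up to a factor $\log n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of general type and dimension $n$, and let $\vol(X)$ be its canonical volume. The group $\Bir(X)$ is finite. Its order is at most $42\vol(X)$ for curves (Hurwitz) and at most $42^2\vol(X)$ for surfaces (Xiao \cite{X2}). Xiao conjectured a linear bound in every dimension. This was proved, with a non-explicit constant, by Hacon, McKernan and Xu \cite{HMX}. They asked for an explicit constant, and observed that the Fermat hypersurface of degree $n+3$ forces it to be at least $(n+2)!\,(n+3)^n$.

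Xiao's approach begins with the abelian subgroups. For curves their order is at most $4g+4$. Linear bounds were found by Xiao for surfaces \cite{X1}, by Cai for smooth minimal $3$-folds \cite{Ca}, and by Xiao for smooth minimal $n$-folds \cite{X3}, after the polynomial bound of Catanese and Schneider \cite{CS}. Cai asked what the best bound is asymptotically. In dimensions two and three one has the following.

\smallskip
\emph{L\"u--Tan's theorem} \cite{LT}. \emph{If $X$ is a minimal surface with $p_g>6$ and $G$ is abelian, then $\#G\le\frac{25}{2}K_X^2+100$.}

\smallskip
\emph{Hu--Liu's theorem} \cite{HL}. \emph{If $X$ is a minimal $3$-fold on the Noether line and $G$ is abelian, then $\#G\le\frac{1225}{4}K_X^3+\frac{3675}{2}$.}

\smallskip
Both bounds are attained. In arbitrary dimension, the sharp results known to us concern smooth hypersurfaces \cite{YYZ,EL}; see \cite{E} for weighted hypersurfaces. The constants of \cite{Ca,X3} are very large, because invariant pencils are found one at a time by counting lattice points, with a loss at each step of an induction on $n$.

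Here we prove an inequality which holds for every variety of general type and is attained in every dimension. Let $R$ be the canonical ring of $X$, and $R^{[m]}$ the subalgebra generated in degrees $\le m$. For $0\le i\le n$, let $m_i$ be the least $m$ for which $R^{[m]}$ has transcendence degree $>i$. Let $b$ be the least $m$ for which $X\dashrightarrow\operatorname{Proj}R^{[m]}$ is birational. Put
$$m_{n+1}=\min\{b,\ 1+m_0+\dots+m_n\},\qquad d(X)=1+m_0+\dots+m_{n+1}.$$

\smallskip
\emph{Theorem \ref{main}. Every abelian subgroup $G\subset\Bir(X)$ satisfies
$$\#G\le d(X)^n\vol(X).$$
Equality holds if and only if
$$R\cong\C[x_0,\dots,x_{n+1}]\big/\big(x_0^{d/m_0}+\dots+x_{n+1}^{d/m_{n+1}}\big),\qquad \deg x_i=m_i,\quad d=d(X),$$
and $G$ is the group of all diagonal automorphisms of this hypersurface.}

\smallskip
No assumption is made on the singularities of the minimal model. The proof does not really need $G$ to be abelian, and so it also gives results on the full group.

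\smallskip
\emph{Corollary \ref{cor} and Theorem \ref{full}. Suppose that the canonical map of $X$ is generically finite. Then
$$\#G\le(2n+4)^n\vol(X)$$
for every abelian $G\subset\Bir(X)$. If $n$ is sufficiently large, then also
$$\#\Bir(X)\le p_g(X)!\,(2n+4)^n\vol(X).$$
Each bound is attained exactly when $X$ is birational to the double cover of $\PP^n$ branched along the Fermat hypersurface of degree $2n+4$. If the canonical map is birational, the same holds with $(n+3)^n$ in place of $(2n+4)^n$, the extremal variety being the Fermat hypersurface of degree $n+3$ in $\PP^{n+1}$.}

\smallskip
\emph{Corollary \ref{all}. Let $X$ be a Gorenstein minimal $n$-fold of general type, and put $A=n\log(n+2)+\log K_X^n$. Then $\log\#\Bir(X)\le CA\log A$, where $C$ is an absolute constant.}

\smallskip
For the Fermat hypersurface of degree $n+3$ one has $\log\#\Aut(X)\sim2A$, so only the factor $\log A$ could be superfluous. In Szab\'o's polynomial bound \cite{Sz} the exponent grows exponentially with $n$.

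We do not obtain the best constant depending on $n$ alone for all minimal $n$-folds, either for abelian groups or for full groups. These questions are stated in \S7.

As in \cite{X1,Ca}, we look for pencils of pluricanonical forms on which $G$ acts by a single character. We produce them by differentiation instead of counting. If $s_0,\dots,s_n$ are independent semi-invariants and $t$ is another semi-invariant, then the coefficients in
$$d\log t=\sum\lambda_i\,d\log s_i$$
are invariant functions of small degree. When $t$ is the Jacobian of the $s_i$, we show that $n$ of these functions are algebraically independent. Thus all the pencils appear at once, and no induction on $n$ is needed.

Several ingredients are classical. The Jacobian is familiar from the theory of modular forms (cf.\ \cite{AI}). The $\lambda_i$ are the components of a logarithmic Gauss map \cite{Ka}. Lemma \ref{torus} is a version of the principle that a degenerate Gauss map comes from a group of translations (cf.\ \cite{Ab}), and we prove it by a residue argument as in \cite{Ax}.

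\chap{Chapter I\quad Abelian automorphism groups of $n$-folds: a sharp bound}

\section{Preliminaries on canonical rings}

All varieties are over $\C$. We fix a smooth projective variety $X$ of general type and dimension $n\ge1$. We write $k=\C(X)$, $R_m=H^0(X,mK_X)$ and $R=\bigoplus R_m$, and $\Phi_m$ for the $m$-canonical map. A \emph{form} is a nonzero homogeneous element of $R$ of positive degree. It is a \emph{semi-invariant} of $G\subset\Bir(X)$ if $G$ acts on it by a character.

\begin{fact}[cf.\ \cite{BCHM,HMX}]
The ring $R$ is finitely generated. The canonical model $V=\operatorname{Proj}R$ has canonical singularities, $K_V$ is ample, $R_m=H^0(V,mK_V)$, and $\vol(X)=K_V^n$. The group $\Bir(X)=\Aut(V)$ is finite.
\end{fact}

The divisor $\dv(s)$ of a form will always be taken on $V$.

\begin{fact}[{\cite[Theorem A]{FKL}}]\label{fkl}
Let $L$ be a nef and big $\Q$-divisor on a smooth projective variety, and $B$ an effective $\Q$-divisor. If $\vol(L-B)=\vol(L)$, then $B=0$.
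\end{fact}

\begin{lemma}\label{bezout}
Let $p_j,q_j$ be forms of degree $d_j$, for $1\le j\le n$. Suppose that the functions $p_j/q_j$ are algebraically independent and invariant under $G\subset\Bir(X)$. Then
$$\#G\le d_1\cdots d_n\vol(X).$$
The inequality is strict if $\dv(p_1)$ and $\dv(q_1)$ have a common component.
\end{lemma}

\begin{proof}
Let $\pi\colon X'\to V$ be a resolution on which each $p_j/q_j$ is a morphism to $\PP^1$. Put $L=\pi^*K_V$, and let $M_j$ be the polar divisor of $p_j/q_j$. Then $L$ and $M_j$ are nef, and $B_j=\pi^*\dv(q_j)-M_j$ is effective. The morphism $X'\to(\PP^1)^n$ is generically finite and $G$-invariant. Hence
$$\#G\le M_1\cdots M_n\le d_2\cdots d_n\,M_1L^{n-1}=d_2\cdots d_n\,(d_1L^n-B_1L^{n-1}).$$
A common component of $\dv(p_1)$ and $\dv(q_1)$ gives a component of $B_1$ which is not $\pi$-exceptional. In that case $B_1L^{n-1}>0$.
\end{proof}

\textbf{The Jacobian.} Let $s_0,\dots,s_n$ be forms of degrees $m_0,\dots,m_n$. In local coordinates $z_1,\dots,z_n$ write $\tau=dz_1\wedge\dots\wedge dz_n$ and $s_i=f_i\tau^{m_i}$. Put
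\begin{equation}\label{jac}
J(s_0,\dots,s_n)=\det\Big(m_if_i,\ \frac{\partial f_i}{\partial z_1},\ \dots,\ \frac{\partial f_i}{\partial z_n}\Big)_{0\le i\le n}\ \tau^{1+m_0+\dots+m_n}.
\end{equation}
If each $f_i$ is replaced by $h^{m_i}f_i$, column operations show that the determinant is multiplied by $h^{m_0+\dots+m_n}$. With the chain rule, this shows that \eqref{jac} does not depend on the coordinates. So it defines an element of $R_{1+m_0+\dots+m_n}$, and the construction commutes with $\Bir(X)$. In particular the Jacobian of semi-invariants transforms by the product of their characters.

Now take for $z_1,\dots,z_n$ a transcendence basis of $k$, and regard $R$ as a subring of the field $F=k(\tau)$. The derivations $\tau\partial/\partial\tau,\partial/\partial z_1,\dots,\partial/\partial z_n$ form a basis of the $\C$-derivations of $F$. For $s=f\tau^m$, the coordinates of $ds/s\in\Omega_{F/\C}$ in the dual basis are
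$$\ell(s)=\Big(m,\ \frac1f\frac{\partial f}{\partial z_1},\ \dots,\ \frac1f\frac{\partial f}{\partial z_n}\Big)\in k^{n+1}.$$
Thus
\begin{equation}\label{logjac}
J(s_0,\dots,s_n)=s_0\cdots s_n\,\det\big(\ell(s_i)\big)\,\tau ,
\end{equation}
and this is nonzero exactly when the $s_i$ are algebraically independent.

\section{Logarithmic derivatives of forms: some technical lemmas}

In this section $s_0,\dots,s_n$ are algebraically independent forms of arbitrary degrees $m_0,\dots,m_n$, and $J=J(s_0,\dots,s_n)$. The functions
$$y_i=s_i^{m_0}/s_0^{m_i}\in k\qquad(1\le i\le n)$$
are algebraically independent.

For a form $t$, let $J_i(t)$ be the Jacobian obtained by substituting $t$ for $s_i$. Cramer's rule and \eqref{logjac} give
\begin{equation}\label{lambda}
\frac{dt}{t}=\sum_{i=0}^n\lambda_i(t)\frac{ds_i}{s_i},\qquad \lambda_i(t)=\frac{s_iJ_i(t)}{tJ}\in k .
\end{equation}
Comparing first coordinates, we get
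\begin{equation}\label{euler}
\sum_{i=0}^n m_i\lambda_i(t)=\deg t .
\end{equation}

Let $T$ be a finite set of forms. List $s_0,\dots,s_n$, followed by the members of $T$, as $u_0,\dots,u_N$. For $a\in\Z^{N+1}$ write $u^a=\prod u_j^{a_j}$. Let $\Lambda\subset\Z^{N+1}$ be the lattice of those $a$ for which $u^a$ has degree zero, and put
$$Z=\operatorname{Spec}\C[u^a: a\in\Lambda].$$
This coordinate ring lies in $k$ and contains the $y_i$. So $Z$ is an affine $n$-fold, and $X\dashrightarrow Z$ is dominant and generically finite.

\begin{lemma}\label{torus}
Suppose that the functions $\lambda_i(t)$, $0\le i\le n$, $t\in T$, generate a field of transcendence degree $<n$. Then there are a homomorphism $w\colon\Z^{N+1}\to\Z$ with $w(\Lambda)\ne0$, and a derivation $\xi$ of $F$, such that
$$\xi(u^a)=w(a)u^a\quad\text{for all }a\in\Z^{N+1}.$$
Consequently $\C^*$ acts on $Z$ in such a way that $u^a$ has weight $w(a)$.
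\end{lemma}

\begin{proof}
Let $k_0$ be the algebraic closure in $k$ of the field generated by the $\lambda_i(t)$, and put $M=\{a\in\Lambda: u^a\in k_0\}$. Some $y_i$ is transcendental over $k_0$, so $M$ has smaller rank than $\Lambda$.

We claim that the kernel of
$$\delta\colon\Lambda\otimes k_0\to\Omega_{k/k_0},\qquad a\otimes c\mapsto c\,du^a/u^a,$$
is $M\otimes k_0$. It certainly contains $M\otimes k_0$. Choose $a_1,\dots,a_e\in\Lambda$ giving a basis of $(\Lambda/M)\otimes\Q$, and put $g_j=u^{a_j}$. On a normal projective model of $k$ over $k_0$, a function with trivial divisor lies in $k_0$. Hence the divisors of the $g_j$ are linearly independent over $\Q$, and therefore over $k_0$. If $\sum c_j\,dg_j/g_j=0$ with $c_j\in k_0$, then the residue along each prime divisor $P$ gives $\sum c_j\operatorname{ord}_P(g_j)=0$. So all $c_j$ vanish, which proves the claim.

Let $e_0,\dots,e_N$ be the standard basis of $\Z^{N+1}$. For $j>n$ put
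$$\rho_j=e_j-\sum_{i=0}^n\lambda_i(u_j)e_i .$$
By \eqref{euler}, $\rho_j\in\Lambda\otimes k_0$. By \eqref{lambda} and the injectivity of $\Omega_{k/\C}\to\Omega_{F/\C}$, we have $\delta(\rho_j)=0$. Thus $\rho_j\in M\otimes k_0$.

Choose $w$ vanishing on $M$ but not on $\Lambda$. Its $k_0$-linear extension kills every $\rho_j$. The $s_i$ form a transcendence basis of $F$, so there is a unique derivation $\xi$ with $\xi(s_i)=w(e_i)s_i$. For $j>n$, \eqref{lambda} gives
$$\xi(u_j)/u_j=\sum_{i=0}^n\lambda_i(u_j)w(e_i)=w(e_j).$$
This is the first assertion. The eigenspaces of $\xi$ define a $\Z$-grading of the coordinate ring of $Z$, which is the second.
\end{proof}

We call $T$ \emph{sufficient} if either $X\dashrightarrow Z$ is birational or $J\in T$.

\begin{lemma}\label{key}
If $T$ is sufficient, then $n$ of the functions $\lambda_i(t)$, $0\le i\le n$, $t\in T$, are algebraically independent.
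\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{torus}, $\C^*$ acts on $Z$, and some unit $v=u^a$ on $Z$ has nonzero weight.

\emph{Case 1. $X\dashrightarrow Z$ is birational.} Then $\Bir(X)$ is infinite, which is impossible.

\emph{Case 2. $J\in T$.} Put
$$\eta=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n},\qquad h=s_0\Big(\frac{s_0\cdots s_n}{J}\Big)^{m_0}.$$
We have $\ell(y_i)=m_0\ell(s_i)-m_i\ell(s_0)$. Row operations in \eqref{logjac} therefore give $\eta=m_0^{n-1}J/(s_0\cdots s_n)$. So $h\eta^{m_0}$ is a nonzero constant multiple of $s_0$.

On the other hand $h$ is a monomial of degree zero in the $u_j$. It is thus a unit on $Z$ and an eigenvector for $\C^*$, while $\eta$ is a $\C^*$-invariant $n$-form on the smooth locus of $Z$. Consider the measure
$$\mu=|h|^{2/m_0}\,|\eta\wedge\bar\eta|$$
on this smooth locus. Its pull-back to $X$ is a constant multiple of $|s_0|^{2/m_0}$. Since $s_0$ is holomorphic and $X$ is compact, $\mu$ has finite positive total mass. Each element of $\C^*$ multiplies $\mu$ by a constant and preserves the total mass, so $\mu$ is invariant. But the sets $\{2^j\le|v|<2^{j+1}\}$, $j\in\Z$, partition $Z$ and are translates of one another under $\C^*$. They all have the same mass, a contradiction.
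\end{proof}

\section{A sharp bound for abelian automorphism groups}

In the next statement $m_0,\dots,m_{n+1}$ and $d(X)$ are the invariants defined in the Introduction.

\begin{theorem}\label{main}
Let $G\subset\Bir(X)$ be abelian, and put $d=d(X)$. Then
$$\#G\le d^n\vol(X).$$
Equality holds if and only if every $m_i$ divides $d$,
$$R\cong\C[x_0,\dots,x_{n+1}]\big/\big(x_0^{d/m_0}+\dots+x_{n+1}^{d/m_{n+1}}\big),\qquad\deg x_i=m_i,$$
and $G$ is the group of all diagonal automorphisms of $\operatorname{Proj}R$.
\end{theorem}

\begin{corollary}\label{cor}
Let $G\subset\Bir(X)$ be abelian.
\begin{enumerate}
\item[(i)] If $\Phi_1$ is birational, then $\#G\le(n+3)^n\vol(X)$.
\item[(ii)] If $\Phi_1$ is generically finite, then $\#G\le(2n+4)^n\vol(X)$.
\item[(iii)] If $n\ge2$, $\dim\Phi_1(X)\ge n-1$ and $\Phi_2$ is generically finite, then $\#G\le(2n+6)^n\vol(X)$.
\end{enumerate}
Each bound is attained by some $G$ if and only if $V$ is the Fermat hypersurface
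$$V_{n+3}\subset\PP^{n+1},\qquad V_{2n+4}\subset\PP(1^{n+1},n+2),\qquad V_{2n+6}\subset\PP(1^n,2,n+3),$$
respectively.
\end{corollary}

\emph{Remark.} The first two hypersurfaces are smooth, and so is the third for even $n$. For odd $n\ge3$ the third has only terminal points of type $\frac12(1,\dots,1)$. In each case $K=\mathcal O(1)$, so the coordinate ring is the canonical ring. For $n=1$, parts (i) and (ii) single out the Fermat quartic with a group of order $16$, and the curve $y^2=x^6+1$ with a group of order $12$.

\smallskip
We prove the inequality in a form that will also serve in Chapter II.

\begin{proposition}\label{ineq}
Let $G\subset\Bir(X)$ be any subgroup. Let $s_0,\dots,s_n$ be algebraically independent semi-invariants of $G$, of degrees $m_0,\dots,m_n$. Let $T$ be a sufficient set of semi-invariants of degrees $\le m_{n+1}$, and put $d=1+m_0+\dots+m_{n+1}$. Then $\#G\le d^n\vol(X)$.
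\end{proposition}

\begin{proof}
For $t\in T$, the elements $s_iJ_i(t)$ and $tJ$ have degree $1+m_0+\dots+m_n+\deg t\le d$. Both transform by the product of the characters of $s_0,\dots,s_n,t$. So $\lambda_i(t)$ is $G$-invariant. Now apply Lemmas \ref{key} and \ref{bezout}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $G$ is abelian, each $R_m$ has a basis of semi-invariants. By the definition of the $m_i$, we can successively choose from these bases algebraically independent forms $s_0,\dots,s_n$ with $\deg s_i=m_i$. If $m_{n+1}=b$, let $T$ be the union of the bases of $R_1,\dots,R_b$. Otherwise let $T=\{J\}$. In both cases $T$ is sufficient, and Proposition \ref{ineq} gives the inequality.

If equality holds, Proposition \ref{equal} below shows that $R$ and $G$ are as stated.

Conversely, suppose that $R$ has the stated form, and put $r_i=d/m_i$. The Hilbert series of $R$ gives $\vol(X)=d/\prod m_i$. A common divisor of the $m_i$ divides both $d$ and $d-1$, so $\gcd(m_i)=1$. The diagonal group is the quotient of $\prod\mu_{r_i}$ by the subgroup $\{(c^{m_i})_i:c\in\mu_d\}\cong\mu_d$. Its order is
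\begin{equation}\label{order}
\frac1d\prod r_i=\frac{d^{n+1}}{\prod m_i}=d^n\vol(X).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the three cases, $(m_0,\dots,m_{n+1})$ is termwise at most $(1^{n+2})$, $(1^{n+1},n+2)$ and $(1^n,2,n+3)$. This gives the bounds. Equality forces the $m_i$ to take these values, and then Theorem \ref{main} identifies $V$. The three hypersurfaces attain the bounds by \eqref{order}.
\end{proof}

\section{The case of equality}

\begin{proposition}\label{equal}
In the situation of Proposition \ref{ineq}, suppose that $\#G=d^n\vol(X)$, and that $G$ is abelian or $n\ge2$. Then every $m_i$ divides $d$. Moreover there is $s_{n+1}\in T$ of degree $m_{n+1}$ such that, after rescaling, $s_0,\dots,s_{n+1}$ generate $R$ with the single relation $\sum s_i^{d/m_i}=0$. The group $G$ consists of all diagonal automorphisms.
\end{proposition}

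\begin{proof}
Equality holds in the application of Lemma \ref{bezout} above. So there are $t\in T$ of degree $m_{n+1}$ and an index $j$ such that $J_j(t)\ne0$, and $\dv(s_jJ_j(t))$ and $\dv(tJ)$ have no common component. Put
$$s_{n+1}=t,\qquad p_i=s_iJ_i(t)\quad(0\le i\le n),\qquad p_{n+1}=-tJ .$$
All the $p_i$ lie in $R_d$, and \eqref{euler} becomes
\begin{equation}\label{linear}
m_0p_0+\dots+m_{n+1}p_{n+1}=0 .
\end{equation}

\emph{Step 1. The map $\gamma=(p_0:\dots:p_n)\colon V\dashrightarrow\PP^n$ is dominant.}

By \eqref{linear}, the function field of its image is generated by the $\lambda_i(t)$. If $\gamma$ is not dominant, Lemma \ref{torus} applies to the set $\{t\}$. It gives a derivation $\xi$ of $F$, nonzero on $k$, with $\xi(s_i)=w_is_i$ for $0\le i\le n+1$. For any form $r$, \eqref{lambda} gives
$$J\,\xi(r)=\sum_{i=0}^nw_is_iJ_i(r)\in R .$$
So $\xi(r)$ is a rational pluricanonical form of the same degree as $r$, with poles on $V$ only along $\dv(J)$. Repeating the argument with $t$ in place of $s_j$, we see that the poles also lie in $\dv(J_j(t))$. Hence there are none. Thus $\xi$ is a derivation of $R$ which preserves degrees. It integrates to a one-parameter group of automorphisms of $V$, which is nontrivial because $\xi|_k\ne0$. This contradicts the finiteness of $\Aut(V)$.

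\emph{Step 2. The map $\gamma$ is the quotient morphism $V\to V/G$.}

Let $\pi\colon X'\to V$ be a resolution on which $\gamma$ is a morphism, and put $L=\pi^*K_V$. Write $dL\sim_\Q H+B$, where $H$ is the pull-back of a hyperplane and $B=\min_i\pi^*\dv(p_i)\ge0$. Since $\gamma$ is $G$-invariant,
$$\vol(dL-B)=H^n=\deg\gamma\ge\#G=\vol(dL).$$
The opposite inequality is clear, so $B=0$ by Fact \ref{fkl}. Therefore the divisors $\dv(p_i)$ have no common point, and $\gamma$ is a morphism on $V$. It is finite because $K_V$ is ample. Its degree is $\#G$, so $V/G=\PP^n$.

\emph{Step 3. The Fermat relation.}

By \eqref{linear}, the $p_i$ define $n+2$ hyperplanes $H_0,\dots,H_{n+1}\subset\PP^n$ in general position. Let $D_i$ be the reduced inverse image of $H_i$. The group $G$ permutes its components transitively. As $s_i$ is a semi-invariant dividing $p_i$, there are positive integers $c_i,r_i$ with
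$$\dv(s_i)=c_iD_i,\qquad\dv(p_i)=r_iD_i .$$
If $c_i\ge2$, then by \eqref{jac} every Jacobian involving $s_i$ vanishes along $D_i$. Then all of $p_0,\dots,p_{n+1}$ vanish along $D_i$, against Step 2. So $c_i=1$. It follows that $r_im_i=d$, and that $p_i$ is a nonzero constant multiple of $s_i^{r_i}$. After rescaling the $s_i$, the relation \eqref{linear} reads $\sum s_i^{r_i}=0$.

Let $S=\C[s_0,\dots,s_{n+1}]\subset R$. It has dimension $n+1$, and the Fermat polynomial is irreducible. So $S$ is the Fermat hypersurface ring. It has an isolated singularity and dimension $\ge2$, hence is normal. By Step 2, $R$ is a finite $S$-module.

\emph{Step 4. $R=S$.}

Formula \eqref{logjac} shows that $J(p_0,\dots,p_n)$ is a nonzero constant multiple of $J\prod_{i\le n}s_i^{r_i-1}$, hence of $\prod_{i\le n+1}s_i^{r_i-1}$. On the other hand it is a nonzero constant multiple of
$$p_0^{n+1}\,d(p_1/p_0)\wedge\dots\wedge d(p_n/p_0).$$
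So $\gamma$ is unramified in codimension one over $U=\PP^n\setminus\bigcup H_i$. By purity it is \'etale over $U$.

For $n\ge2$ the fundamental group of the complement of hyperplanes in general position is abelian, by Zariski's theorem. So in all cases $G$ is a quotient of $H_1(U,\Z)=\Z^{n+2}/\Z(1,\dots,1)$. The loop around $H_i$ has order $r_i$ in $G$. As before $\gcd(m_i)=1$, so the least common multiple of the $r_i$ is $d$. Hence $\#G\le\frac1d\prod r_i$, that is,
$$\vol(X)\le\frac{d}{\prod m_i}.$$
The two sides are the leading coefficients, at the pole $1$, of the Hilbert series of $R$ and of $S$. Their ratio is the rank of $R$ over $S$. So this rank is one, and $R=S$ by normality.

Finally $G$ acts diagonally on the $s_i$, and by \eqref{order} it has the order of the whole diagonal group.
\end{proof}

\chap{Chapter II\quad Full automorphism groups of $n$-folds}

\section{Varieties with generically finite canonical map}

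\begin{theorem}\label{full}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$.
\begin{enumerate}
\item[(i)] If $\Phi_1$ is birational, then $\#\Bir(X)\le p_g(X)!\,(n+3)^n\vol(X)$.
\item[(ii)] If $\Phi_1$ is generically finite, then $\#\Bir(X)\le p_g(X)!\,(2n+4)^n\vol(X)$.
\end{enumerate}
Equality holds if and only if $V$ is the Fermat hypersurface $V_{n+3}\subset\PP^{n+1}$ in case {\rm(i)}, or $V_{2n+4}\subset\PP(1^{n+1},n+2)$ in case {\rm(ii)}.
\end{theorem}

Let $f(r)$ be the least integer such that every finite subgroup of $\GL_r(\C)$ has a normal abelian subgroup of index $\le f(r)$. It exists by Jordan's theorem, and $f(1)=1$. The following result uses the classification of finite simple groups.

\begin{fact}[Collins \cite{Co}]\label{collins}
For $r\ge71$ one has $f(r)=(r+1)!$.
\end{fact}

In particular there is a constant $c$ with $f(r)\le c\,(r+1)!$ for all $r$.

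\begin{lemma}\label{index}
If $r$ is sufficiently large, then every finite subgroup of $\GL_r(\C)$ which is reducible or imprimitive has an abelian subgroup of index $\le r!$.
\end{lemma}

\begin{proof}
\emph{Case 1. The group is reducible.} Write $\C^r$ as a sum of two stable subspaces of dimensions $a\ge a'\ge1$. There is an abelian subgroup of index $\le f(a)f(a')$, and $f(a)=(a+1)!$. For $a'=1$ this bound is $r!$. For $a'\ge2$ and large $r$,
$$\frac{r!}{(a+1)!\,(a'+1)!}=\frac{1}{(a+1)(r+1)}\binom{r+1}{a'+1}\ge\frac{1}{r(r+1)}\binom{r+1}{3}=\frac{r-1}{6}\ge c .$$

\emph{Case 2. The group permutes $e\ge2$ blocks of dimension $a$, with $ea=r$.} There is an abelian subgroup of index $\le e!\,f(a)^e$. For $a=1$ this bound is $r!$. For $a\ge2$,
$$\frac{r!}{e!\,(a!)^e}=\prod_{j=1}^e\binom{ja-1}{a-1}\ge(e!)^{a-1}\ge e^{e(a-1)/2}.$$
So it is enough to have $e^{(a-1)/2}\ge c(a+1)$. This fails for only finitely many pairs of integers $e,a\ge2$.
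\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Put $r=p_g(X)\ge n+1$. Put $d=n+3$ in case (i) and $d=2n+4$ in case (ii). Let $\Gamma$ be the image of $\Bir(X)$ in $\GL(R_1)$.

Suppose that $\Gamma$ is irreducible and primitive. Then its normal abelian subgroups are scalar. By Fact \ref{collins}, the subgroup of $\Bir(X)$ acting on $R_1$ by scalars has index $\le(r+1)!$. By Lemma \ref{bezout} with all $d_j=1$, this subgroup has order $\le\vol(X)$. Hence
$$\#\Bir(X)\le(r+1)!\vol(X)<r!\,d^n\vol(X).$$

Otherwise Lemma \ref{index} gives a subgroup $G\subset\Bir(X)$ of index $\le r!$ for which $R_1$ has a basis of semi-invariants. Choose algebraically independent $s_0,\dots,s_n$ in this basis. Let $T$ be the whole basis in case (i), and $T=\{J\}$ in case (ii). Proposition \ref{ineq} gives $\#G\le d^n\vol(X)$, and the inequality follows.

If equality holds, then $\#G=d^n\vol(X)$, and Proposition \ref{equal} identifies $V$. Conversely, on either Fermat hypersurface, the diagonal group and the permutations of the $r$ variables of weight one generate a group of order $r!\,d^n\vol(X)$.
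\end{proof}

\section{Solvable groups and arbitrary groups}

The construction of Chapter I can be repeated along the derived series.

\begin{theorem}\label{solv}
Suppose that $\Phi_m$ is generically finite. If $G\subset\Bir(X)$ is solvable of derived length $\le l$, then
$$\#G\le\big(2(n+2)^2\big)^{nl}\,m^n\vol(X).$$
\end{theorem}

For this we have to pass from semi-invariants to invariants.

\begin{lemma}\label{inv}
Suppose that $G\subset\Bir(X)$ has $n+1$ algebraically independent semi-invariants of degree $m$. Then it has $n+1$ algebraically independent invariant forms of a common degree $m'\le2(n+2)^2m$.
\end{lemma}

\begin{proof}
Let $s_0,\dots,s_n$ be the semi-invariants and $J$ their Jacobian. Put $d=2(n+1)m+2$ and $m'=(n+1)d+2$. Then $m'\le2(n+2)^2m$. By Lemma \ref{key} and \eqref{euler}, the forms $s_iJ_i(J)\in R_d$ define a dominant $G$-invariant map $\gamma\colon V\dashrightarrow\PP^n$.

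Let $\pi\colon X'\to V$ be a resolution, with simple normal crossing exceptional divisor, on which $\gamma$ is a morphism. Let $H$ be the pull-back of a hyperplane. Write $L=\pi^*K_V=K_{X'}-\sum a_jE_j$, where the $E_j$ are exceptional and $a_j\ge0$. Put
$$D=K_{X'}+(n+1)H+\lceil L\rceil .$$
Both $dK_{X'}-H$ and $K_{X'}-\lceil L\rceil$ are linearly equivalent to effective divisors. So $m'K_{X'}\sim D+B$ with $B\ge0$.

Let $\Sigma\subset X'$ be a general fiber of $\gamma$. It is a reduced finite set which avoids $B$ and the $E_j$, and $G$ acts freely on it. Let $\sigma$ be the blowing-up of $\Sigma$, with exceptional divisor $E$. Then $\sigma^*H-E$ is base point free, so $(n+1)(\sigma^*H-E)+\sigma^*L$ is nef and big. Its round-up plus the canonical divisor is $\sigma^*D-2E$. The Kawamata--Viehweg vanishing theorem therefore gives
$$H^1\big(X',\mathcal O(D)\otimes I_\Sigma^2\big)=0 .$$
Hence $R_{m'}$ surjects onto the space of $1$-jets of $m'K$ along $\Sigma$. Averaging over $G$, we see that $R_{m'}^G$ surjects onto the $1$-jets at one point of $\Sigma$. Invariant forms with $1$-jets $1,z_1,\dots,z_n$ at this point have nonzero Jacobian, so they are algebraically independent.
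\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
Let $G=G_0\supset\dots\supset G_l=1$ be the derived series, and put $c=2(n+2)^2$. We show by descending induction that $G_i$ has $n+1$ independent invariant forms of a common degree $\le c^{\,l-i}m$. For $i=l$ this is the hypothesis on $\Phi_m$.

Assume it for $i+1$. In each degree, the $G_{i+1}$-invariant forms are a representation of the abelian group $G_i/G_{i+1}$, so they are spanned by semi-invariants of $G_i$. Thus $G_i$ has $n+1$ independent semi-invariants of a common degree $\le c^{\,l-i-1}m$, and Lemma \ref{inv} completes the induction.

The theorem follows from the case $i=0$ and Lemma \ref{bezout}.
\end{proof}

\begin{fact}[Sabatini \cite{Sa}]\label{sab}
There is an absolute constant $\varepsilon>0$ such that every finite group $G$ of order $\ge3$ has a nilpotent subgroup of class $\le2$ and order at least $(\#G)^{\varepsilon/\log\log\#G}$.
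\end{fact}

\begin{fact}[{Han \cite[Theorem 1.3]{Ha}}]\label{han}
Let $Y$ be a normal projective $n$-fold with $K_Y$ Cartier, nef and big. Then $|mK_Y|$ is birational for $m\ge1+\lceil 2n+3\sqrt{2\mathrm{e}n}\,\rceil$. In particular it is birational for $m=12n$.
\end{fact}

\begin{corollary}\label{all}
Let $X$ be a Gorenstein minimal $n$-fold of general type, and put $A=n\log(n+2)+\log K_X^n$. Then
$$\log\#\Bir(X)\le CA\log A$$
for an absolute constant $C$. In particular, if $K_X^n\le n^{O(n)}$, then $\#\Bir(X)\le n^{O(n\log n)}$.
\end{corollary}

\begin{proof}
Put $g=\log\#\Bir(X)$. We may assume $g\ge3$. The subgroup given by Fact \ref{sab} has derived length $\le2$. Apply Theorem \ref{solv} to a resolution of $X$, with $m=12n$. We get
$$\frac{\varepsilon g}{\log g}\le n\log\big(48n(n+2)^4\big)+\log K_X^n\le9A .$$
Since $A\ge\log 3>1$, this implies $g\le CA\log A$.
\end{proof}

\section{Miscellaneous results}

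\begin{proposition}\label{three}
If $\Phi_m$ is birational, then every abelian $G\subset\Bir(X)$ satisfies
$$\#G\le\big((n+2)m+1\big)^n\vol(X).$$
In particular $\#G\le286^3\vol(X)$ for every $3$-fold of general type.
\end{proposition}

\begin{proof}
All of $m_0,\dots,m_{n+1}$ are at most $m$, so Theorem \ref{main} gives the first statement. For $3$-folds of general type, $\Phi_{57}$ is birational \cite{Ch}.
\end{proof}

An explicit constant for arbitrary $3$-folds was obtained in \cite[\S3]{HL} by following Xiao's induction; the authors describe it as unrealistically large.

The results above leave two questions open. Let $X$ be a smooth $n$-fold of general type with $K_X$ nef.

\begin{enumerate}
\item Does every abelian $G\subset\Aut(X)$ satisfy $\#G\le(2n+6)^nK_X^n$?
\item For large $n$, is $\#\Aut(X)\le(n+1)!\,(2n+4)^nK_X^n$?
\end{enumerate}

Theorem \ref{main} answers the first question affirmatively when $m_0+\dots+m_n\le n+2$, and the constant cannot be lowered for even $n$. Theorem \ref{full} answers the second affirmatively when $p_g=n+1$ and the canonical map is generically finite. The Fermat double cover shows that the constant in the second question cannot be lowered either. That constant exceeds the lower bound $(n+2)!\,(n+3)^n$ of \cite{HMX} by a factor of order $2^n/n$.

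\end{document}
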